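\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\title{Rank three representations of knot groups from excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daemi, Iida and Scaduto proved that the group of a non-trivial knot in an integer homology sphere has a non-abelian $SU(3)$ representation under which a meridian has eigenvalues $1$, $e^{2\pi i/3}$, $e^{4\pi i/3}$. We give a short proof of this theorem. The original argument depends on an upper bound for the spectrum of the $U(3)$ instanton homology ring of $S^1\times\Sigma_g$, derived from the Mumford relations for rank three stable bundles. We show that no such bound is needed. The required non-vanishing of Floer homology follows from the earlier excision theorem of Daemi and Xie, Gabai's hierarchies, and the pigeonhole principle.
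\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is a topological application of $U(3)$ instanton Floer homology. We first recall the result and its known proof, and then describe the observation that shortens the proof.

\subsection*{$SU(3)$ representations of knot groups}

Call a knot \emph{non-trivial} if it does not bound an embedded disc. Daemi and Xie \cite{DX} asked the following for each $N\geq 2$.

\begin{question}\label{q:main}
Let $K$ be a non-trivial knot in an integer homology $3$-sphere $Y$. Is there a non-abelian representation $\pi_1(Y\setminus K)\to SU(N)$ which takes a meridian to a scalar multiple of $\diag(1,e^{2\pi i/N},\ldots,e^{2\pi i(N-1)/N})$?
\end{question}

The answer is yes for $N=2$, by work of Kronheimer and Mrowka \cite{KM10}. The case $N=3$ is the main result of Daemi, Iida and Scaduto \cite[Theorem 1.2]{DIS}, and it is the theorem we reprove. Throughout, $\zeta=e^{2\pi i/3}$.

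\begin{theorem}\label{thm:main}
Let $K$ be a non-trivial knot in an integer homology $3$-sphere $Y$, with meridian $\mu$. Then some homomorphism $\phi:\pi_1(Y\setminus K)\to SU(3)$ has non-abelian image and satisfies $\phi(\mu)=\diag(1,\zeta,\zeta^2)$.
\end{theorem}

\subsection*{Non-vanishing for taut sutured manifolds}

A balanced sutured manifold $(M,\alpha)$ can be closed up, using an auxiliary surface $F$, to a $3$-manifold $Z$ containing a distinguished surface $R$ and a curve $\gamma$. To such a closure Daemi and Xie attached a generalized eigenspace $I_*(Z,\gamma|R)$ in the $U(3)$ instanton homology of $(Z,\gamma)$. They proved an excision theorem for these groups, and reduced Theorem \ref{thm:main} to a lower bound on their dimension, which they left as a conjecture. What was missing is a non-vanishing theorem. We prove one in the following form.

\begin{theorem}\label{thm:nonvanishing}
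Let $(M,\alpha)$ be a connected, taut, balanced sutured manifold. There is an integer $h_0\geq 2$ such that $I_*(Z,\gamma|R)\neq 0$ for every closure $(Z,\gamma,R)$ of $(M,\alpha)$ whose auxiliary surface has genus at least $h_0$.
\end{theorem}

Non-vanishing is proved in \cite{KM10} and \cite{DIS} by induction along a sutured hierarchy. Suppose a surface $S$ decomposes $(M,\alpha)$ into $(M',\alpha')$. One finds a closure of $(M,\alpha)$ in which $S$ extends to a closed surface $\overline S$, so that the double curve sum $R+\overline S$ makes the same $3$-manifold a closure of $(M',\alpha')$. An eigenvalue for $R+\overline S$ is the sum of eigenvalues for $R$ and $\overline S$, and an adjunction inequality is used to determine the two summands.

For $N=3$ that inequality is the hard step. It comes from the main technical result of \cite{DIS}, Theorem 2.14, whose proof fills Sections 2--4 of that paper. There the Floer ring of $S^1\times \Sigma_g$ is compared with the cohomology ring of the moduli space of rank three stable bundles, the Mumford relations and their duals are computed by Grothendieck--Riemann--Roch, and the leading terms of the resulting ideal are analyzed.

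\subsection*{Replacing the adjunction inequality}

We use all of the surfaces $R_k=R+k\overline S$ with $k\geq 1$. Each of them makes $Z$ a closure of $(M',\alpha')$, so the inductive hypothesis supplies an eigenvector for each $k$. These eigenvectors lie in one finite-dimensional space, and therefore a single joint eigenvalue serves for two different values of $k$. The two resulting linear equations determine the eigenvalue for $R$. This is Lemma \ref{lem:limit}, and it takes the place of the eigenvalue theorem and the adjunction inequality. We also have no need for the independence of sutured homology from the genus of $F$ \cite[Theorem 1.5]{DIS}. These three results are of interest in their own right, and we do not reprove them.

No result of \cite{DIS} is used. Apart from the construction of Floer homology, we quote two substantial theorems, both of which are also inputs to \cite{DIS}. One is Daemi and Xie's excision theorem, together with the computation for $S^1\times\Sigma_g$ on which it rests (Theorem \ref{thm:DX}). The other is the existence of sutured hierarchies (Theorem \ref{thm:gabai}).

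Several ideas below are borrowed. The plan of the induction, and the case $k=1$ of the topology in Section \ref{sec:closures}, are due to Kronheimer and Mrowka \cite[Proposition 6.9, Lemma 6.10]{KM10}, who followed Juh\'asz \cite{Juh}. Adding many copies of one surface to another is a familiar device, going back to Gabai \cite{Gab}; compare \cite{Ni} in Heegaard Floer theory. The closest precedent is an argument of Kronheimer reported in \cite[Proposition 5.5]{DIS}. It uses the classes $[R]+k[\overline S]$ with $k\to\infty$ to extend an adjunction inequality, already known for some surfaces, to the others. The final count of flat connections is that of \cite{KM10} and \cite[Corollary 5.32]{DX}. The new point is that the family $R_k$ makes the inequality unnecessary.\\

\textbf{Outline}\;\; Section \ref{sec:strategy} lists the facts we need about Floer homology and proves the pigeonhole lemma. Section \ref{sec:closures} is purely topological, and constructs the surfaces $R_k$. Theorems \ref{thm:nonvanishing} and \ref{thm:main} are proved in Section \ref{sec:proofs}.

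\section{Background and the main lemma}\label{sec:strategy}

Let $Z$ be a closed, connected, oriented $3$-manifold, and let $\gamma\subset Z$ be an oriented closed curve having intersection number $1$ with some closed oriented surface. We write $I_*(Z,\gamma)$ for the $U(3)$ instanton Floer homology, with complex coefficients, of the bundle with first Chern class dual to $\gamma$. The following properties come with its construction; see \cite{KM11} and \cite[\S 3]{DX}.

\begin{enumerate}
\item[(I1)] The space $I_*(Z,\gamma)$ is finite-dimensional and relatively $\Z/12$-graded. It is the Morse homology of a Chern--Simons functional. The critical points are the conjugacy classes of homomorphisms $\rho:\pi_1(Z\setminus\gamma)\to SU(3)$ taking a meridian of $\gamma$ to the scalar $\zeta$. If $H^1(Z;\ad\rho)=0$ for all such $\rho$, then $\dim I_*(Z,\gamma)$ is at most the number of critical points.

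\item[(I2)] For $r=2,3$, the $r^{\rm th}$ Chern class of the universal bundle defines operators on $I_*(Z,\gamma)$: an operator $\beta_r$ for the class of a point, and operators $\mu_r(\sigma)$ of degree $2r-2$ which are additive in $\sigma\in H_2(Z;\Z)$.

\item[(I3)] A closed oriented surface $R\subset Z$ defines an operator $\varepsilon(R)$, the cobordism map of $[-1,1]\times Z$ for the bundle dual to $[-1,1]\times\gamma+\{0\}\times R$. It depends only on $[R]$ modulo $3H_2(Z;\Z)$. The operators $\beta_r$, $\mu_r(\sigma)$, $\varepsilon(R)$ all commute.
\end{enumerate}

The periodicity in (I3) holds because adding $3\sigma$ to $[R]$ tensors the bundle with a line bundle trivialized over the ends. This does not change the moduli spaces, and in odd rank it does not change their orientations \cite{Kro}.

Let $R\subset Z$ be a closed, connected, oriented surface of genus at least $2$ which meets $\gamma$ transversely and positively in a single point $p$. As in \cite{DX}, define $I_*(Z,\gamma|R)$ to be the simultaneous generalized eigenspace for
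\begin{equation}\label{eq:eigen}
\bigl(\beta_2,\ \beta_3,\ \varepsilon(R),\ \mu_2(R),\ \mu_3(R)\bigr)=\bigl(3,\ 0,\ 1,\ -\sqrt3\,\chi(R),\ 0\bigr).
\end{equation}

\begin{theorem}[Daemi--Xie {\cite[\S 5.1, \S 5.2]{DX}}]\label{thm:DX}
Let $(Z,\gamma,R)$ be as above.
\begin{enumerate}
\item[\emph{(i)}] The space $I_*(S^1\times R,\,S^1\times\{p\}\,|\,R)$ is one-dimensional.
\item[\emph{(ii)}] Cutting $(Z,\gamma)$ along $R$ and regluing by an orientation-preserving diffeomorphism $\psi$ of $(R,p)$ does not change the dimension of $I_*(Z,\gamma|R)$.
\end{enumerate}
\end{theorem}

Part (ii) is the form of excision which makes the sutured groups of \cite{DX} independent of the gluing map. In detail, by \cite[Theorem 5.16]{DX} the regluing tensors $I_*(Z,\gamma|R)$ with the corresponding group of the mapping torus of $\psi$. Taking $Z$ to be the mapping torus of $\psi^{-1}$ and using (i) shows that this factor is one-dimensional.

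Theorem \ref{thm:DX} does not say that the eigenvalue in \eqref{eq:eigen} is extremal. The next lemma allows us to proceed without knowing this.

\begin{lemma}\label{lem:limit}
Let $R$ and $R_1,R_2,\ldots$ be surfaces in $(Z,\gamma)$ of the above kind. Suppose there are $\sigma\in H_2(Z;\Z)$ and $e\in\Z$ such that
\[
[R_k]=[R]+k\sigma,\qquad \chi(R_k)=\chi(R)+ke.
\]
If $I_*(Z,\gamma|R_k)\neq0$ for all $k\geq 1$, then $I_*(Z,\gamma|R)\neq 0$.
\end{lemma}

\begin{proof}
Split $I_*(Z,\gamma)$ into the finitely many non-zero simultaneous generalized eigenspaces of the commuting operators $\beta_r$, $\mu_r(R)$, $\mu_r(\sigma)$ and $\varepsilon(R)$. If $3$ divides $k$, then
\[
\varepsilon(R_k)=\varepsilon(R),\qquad \mu_r(R_k)=\mu_r(R)+k\mu_r(\sigma),
\]
so $I_*(Z,\gamma|R_k)$ is a non-empty sum of these summands. Hence some summand $V$ lies in $I_*(Z,\gamma|R_k)$ for two different multiples $k$ of $3$. The eigenvalues of $\beta_2,\beta_3,\varepsilon(R)$ on $V$ are then $3,0,1$. Let $a_r$ and $b_r$ be the eigenvalues of $\mu_r(R)$ and $\mu_r(\sigma)$ on $V$. The equations
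\[
a_2+kb_2=-\sqrt3\,(\chi(R)+ke),\qquad a_3+kb_3=0
\]
hold for two values of $k$. Thus $a_2=-\sqrt3\,\chi(R)$ and $a_3=0$, and $V\subset I_*(Z,\gamma|R)$.
\end{proof}

\section{Closures and double curve sums}\label{sec:closures}

In this section we show that a surface decomposition gives rise to a family of surfaces as in Lemma \ref{lem:limit}. Our terminology for sutured manifolds is that of \cite{Gab,Juh}.

\subsection{Closures and hierarchies}

The boundary of a sutured manifold $(M,\alpha)$ is the union of the annuli $A(\alpha)=[-1,1]\times\alpha$ and two surfaces $R_\pm(\alpha)$. It is \emph{balanced} if $M$ and $R_\pm(\alpha)$ have no closed components and $\chi(R_+(\alpha))=\chi(R_-(\alpha))$. We allow $M$ to be disconnected. It is \emph{taut} if $M$ is irreducible and $R_\pm(\alpha)$ are incompressible and norm-minimizing in $H_2(M,A(\alpha))$.

Let $(M,\alpha)$ be balanced. An \emph{auxiliary surface} is a compact, connected, oriented surface $F$, with an interior point $p$ and an orientation-reversing identification of $\partial F$ with $\alpha$. The manifold
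\[
W=M\cup_{A(\alpha)}\bigl([-1,1]\times F\bigr)
\]
has two boundary components $\overline R_\pm=R_\pm(\alpha)\cup(\{\pm1\}\times F)$, and they have the same genus. Glue them by an orientation-preserving diffeomorphism $\varphi:\overline R_+\to\overline R_-$ with $\varphi(1,p)=(-1,p)$. This gives a closed manifold $Z$, in which $\overline R_\pm$ become a surface $R$ and $[-1,1]\times\{p\}$ becomes a curve $\gamma$. We call $(Z,\gamma,R)$ a \emph{closure} of $(M,\alpha)$, and $g(F)$ its \emph{auxiliary genus}. By Theorem \ref{thm:DX}(ii), the dimension of $I_*(Z,\gamma|R)$ does not depend on $\varphi$.

Call a properly embedded oriented surface $S\subset M$ \emph{good} if it is connected, $\partial S$ is non-empty, every component of $\partial S$ meets $A(\alpha)$, and $S\cap A(\alpha)$ consists of arcs $[-1,1]\times\{q\}$. The decomposition
\[
(M,\alpha)\stackrel{S}{\rightsquigarrow}(M',\alpha')
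\]
cuts $M$ along $S$ and adds the two resulting copies $S_\pm$ of $S$ to $R_\pm(\alpha)$. Here $S_+$ is the copy whose coorientation points out of $M'$. If $S$ is good, then $(M',\alpha')$ is again balanced: no closed components are created, and both $\chi(R_\pm(\alpha))$ change by $\chi(S)$.

\begin{theorem}[Gabai, Juh\'asz]\label{thm:gabai}
A connected, taut, balanced sutured manifold can be turned into a product sutured manifold by finitely many decompositions along good surfaces.
\end{theorem}

A hierarchy with connected surfaces is given by \cite[Theorem 4.2]{Gab}, and the surfaces are made good by \cite[Lemma 4.5]{Juh}; see the proof of \cite[Theorem 1.4]{Juh}.

\subsection{Closing up a decomposing surface}

\begin{definition}\label{def:adapted}
A closure of $(M,\alpha)$ is \emph{adapted} to a good surface $S$ if it comes with a union $a\subset F\setminus\{p\}$ of disjoint properly embedded arcs, with $\partial a=S\cap\alpha$, such that:
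\begin{enumerate}
\item[(i)] the surface $F'$ obtained by cutting $F$ along $a$ is connected;
\item[(ii)] the orientation of $S$ extends over $S^\circ=S\cup([-1,1]\times a)\subset W$, and $\varphi$ glues $S^\circ$ up to a closed oriented surface $\overline S\subset Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:adapted}
Suppose $(M',\alpha')$ is obtained from $(M,\alpha)$ by decomposing along a good surface. Then there are a good surface $S$ giving this decomposition, and an integer $m\geq 1$, with the following property. For any auxiliary surface with $g(F)\geq m$, some choice of $\varphi$ gives a closure adapted to $S$ with $g(F')\geq g(F)-m$.
\end{lemma}

\begin{proof}
Start with the given surface $S$. Let $2m$ be the number of points of $S\cap\alpha$, and $b$ the number of components of $\partial S$. We may assume that $m-b$ is even. Indeed, the finger move of \cite[Lemma 4.5]{Juh} replaces one crossing of $\partial S$ with $\alpha$ by a zigzag of three, which raises $m$ by one and fixes $b$. It creates a bigon in $R_+(\alpha)$ and a bigon in $R_-(\alpha)$, on opposite sides of $S$. Of the two mirror-image zigzags, choose the one for which the bigon in $R_\pm(\alpha)$ abuts $S_\pm$. In the decomposition the bigons are absorbed into $S_\pm$, so $(M',\alpha')$ is unchanged.

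Call a point of $S\cap\alpha$ positive or negative according to its intersection sign. Each arc of $S\cap R_\pm(\alpha)$ joins points of opposite signs, so these arcs define two bijections $\pi_\pm$ from the $m$ positive points to the $m$ negative points. For any such bijection $\pi$, let $n_\pm(\pi)$ be the number of cycles of $\pi^{-1}\pi_\pm$. The difference $n_+(\pi)-n_-(\pi)$ equals $m-b$ when $\pi=\pi_+$, and $b-m$ when $\pi=\pi_-$. Composing $\pi$ with a transposition changes it by $0$ or $\pm2$. Since $m-b$ is even, there is a $\pi$ with $n_+(\pi)=n_-(\pi)$.

Any two boundary points of a connected surface of positive genus are joined by a non-separating arc, and cutting along this arc lowers the genus by at most one. So if $g(F)\geq m$, we can realize $\pi$ by disjoint arcs $a\subset F\setminus\{p\}$ for which $F'$ is connected and $g(F')\geq g(F)-m$. Each arc joins points of opposite signs, so the orientation of $S$ extends over $S^\circ$.

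The cooriented multicurve $C_\pm=S^\circ\cap\overline R_\pm$ has $n_\pm(\pi)$ components. Its complement in $\overline R_\pm$ is connected: since $S\cap R_\pm(\alpha)$ consists of arcs, each component of $R_\pm(\alpha)\setminus S$ reaches $A(\alpha)$, and so is attached to $\{\pm1\}\times F'$. By the classification of surfaces, there is an orientation-preserving $\varphi:\overline R_+\to\overline R_-$ which matches the base points and carries $C_+$ to $C_-$, respecting coorientations. The resulting closure is adapted to $S$.
\end{proof}

\subsection{The surfaces $R_k$}

Given a closure adapted to $S$ and an integer $k\geq1$, take parallel copies $\overline S_1,\ldots,\overline S_k$ of $\overline S$, disjoint from $\gamma$. Let $R_k$ be their \emph{double curve sum} with $R$, obtained by resolving each circle of intersection compatibly with orientations. Then
\begin{equation}\label{eq:linear}
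[R_k]=[R]+k[\overline S],\qquad \chi(R_k)=\chi(R)+k\chi(\overline S).
\end{equation}

\begin{prop}\label{prop:sum}
Let $S$ be a good surface decomposing $(M,\alpha)$ into $(M',\alpha')$, and let $(Z,\gamma,R)$ be a closure adapted to $S$. For every $k\geq1$, the triple $(Z,\gamma,R_k)$ is a closure of $(M',\alpha')$ whose auxiliary genus is at least $g(F')+(k-1)g(S)$.
\end{prop}

\begin{proof}
First cut $Z$ along $R$ and all of the $\overline S_j$. We obtain the manifold $W'$ given by cutting $W$ along $S^\circ$, together with $k-1$ slabs $[0,1]\times S^\circ$ lying between consecutive copies of $\overline S$. Call a face of one of these pieces positive if its coorientation points outward, and negative otherwise. Each piece is then a sutured manifold, whose sutures are the edges at which faces of opposite signs meet.

A slab has one suture for each component of $\partial S^\circ$, and is the product sutured manifold on $S^\circ$. The piece $W'$ is the union of $M'$ and the product $[-1,1]\times F'$, glued along $A(\alpha)\cap M'$. Each suture of $W'$ is parallel to a component of $\partial S^\circ$. Because $S$ is good, it runs alternately along arcs of $\alpha'$ and along copies in $\partial F'$ of arcs of $a$.

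Next we pass to $R_k$. Near a circle of $R\cap\overline S_j$, the two surfaces are modelled on
\[
S^1\times\{xy=0\}\subset S^1\times\R^2,
\]
with coorientations $\partial_x$ and $\partial_y$. The sutures here are the edges of the two quadrants in which $xy<0$. The resolution replaces $\{xy=0\}$ by $\{xy=\delta\}$ for a small $\delta>0$. Its effect on the complement is to round the edges of the other two quadrants, and to join the two sutures by the product of $[-1,1]$ with an annulus. Every suture of every piece occurs exactly once in these local pictures.

It follows that $Z$ cut along $R_k$ is $W'\cup([-1,1]\times G)$, glued along all the sutures of $W'$, where the surface $G$ is assembled from the annuli and $k-1$ copies of $S^\circ$. By the description of $W'$, this manifold is
\[
M'\cup_{A(\alpha')}\bigl([-1,1]\times F_k\bigr),\qquad F_k=F'\cup G,
\]
where $F'$ is glued to $G$ along the two copies of $a$ in $\partial F'$.

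Each annulus arising from $\overline S_j$ joins the pieces on the two sides of $\overline S_j$, and each annulus attached to a suture of $W'$ meets $F'$. Since $F'$ and $S^\circ$ are connected, so is $F_k$, and hence so is $R_k$. The surface $F_k$ contains $F'$ and $k-1$ copies of $S$, all disjoint, which gives the bound on its genus. Finally, $\gamma$ misses the $\overline S_j$, so it is still obtained by closing up $[-1,1]\times\{p\}$, with $p\in F'\subset F_k$.
\end{proof}

\section{Non-vanishing and representations}\label{sec:proofs}

We now combine the two preceding sections.

\begin{proof}[Proof of Theorem \ref{thm:nonvanishing}]
By Theorem \ref{thm:gabai}, it suffices to prove the conclusion for every balanced $(M,\alpha)$ that becomes a product after $n$ decompositions along good surfaces. We use induction on $n$. If $n=0$, then any closure can be reglued along $R$ to give $(S^1\times R,S^1\times\{p\},R)$. By Theorem \ref{thm:DX} we may take $h_0=2$.

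If $n>0$, let $(M',\alpha')$ be the result of the first decomposition, and let $h_0'$ be the integer given for it by induction. Take $S$ and $m$ from Lemma \ref{lem:adapted}, and set $h_0=h_0'+m$. Let $(Z,\gamma,R)$ be a closure of $(M,\alpha)$ of auxiliary genus at least $h_0$. By Theorem \ref{thm:DX}(ii) we are free to change $\varphi$, so we may assume that the closure is adapted to $S$ with $g(F')\geq h_0'$. By Proposition \ref{prop:sum}, every $(Z,\gamma,R_k)$ is a closure of $(M',\alpha')$ of auxiliary genus at least $h_0'$. Thus $I_*(Z,\gamma|R_k)\neq0$ for all $k\geq 1$. In view of \eqref{eq:linear}, Lemma \ref{lem:limit} gives $I_*(Z,\gamma|R)\neq0$.
\end{proof}

\begin{remark}
The number $\sqrt3$ played no role in this proof. What matters is that the eigenvalues of the $\mu_r(R)$ in \eqref{eq:eigen} are linear in $\chi(R)$. The proof therefore applies in any rank for which Theorem \ref{thm:DX} is known with eigenvalues of this form.
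\end{remark}

We turn to a knot $K$ in an integer homology sphere $Y$, with exterior $X$. Let $P$ be a torus with an open disc removed, and let $c,c'\subset P$ be simple closed curves meeting transversely in one point. Following \cite{KM10}, set
\[
Z_K=X\cup(S^1\times P),\qquad T=S^1\times c,\qquad \gamma=\{-1\}\times c',
\]
where the circles $S^1\times\{q\}$ in the boundary are glued to meridians of $K$, and $\{1\}\times\partial P$ to a Seifert longitude. Orient $\gamma$ so that $\gamma\cdot T=1$. Theorem \ref{thm:main} will follow by comparing two bounds for the dimension of $I_*(Z_K,\gamma)$.

\begin{prop}\label{prop:lower}
If $K$ is non-trivial and $X$ is irreducible, then $\dim I_*(Z_K,\gamma)\geq6$.
\end{prop}

\begin{proof}
Give $X$ two oppositely oriented meridional sutures $\alpha$. Let $S\subset X$ be a Seifert surface of minimal genus $g\geq1$, with boundary $\{1\}\times\partial P$. It is a good surface. Decomposing along it gives the complement $(M',\alpha')$ of $S$, with a single suture and with $R_\pm(\alpha')$ parallel to $S$. This sutured manifold is connected and balanced. It is taut because $X$ is irreducible and $S$ has minimal genus.

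Cutting $P$ along $c$ leaves a collar of $\partial P$ with a band $[-1,1]\times J$ attached along $[-1,1]\times\partial J$. Here $J$ is an interval, and $c'$ becomes the cocore of the band. Thus $(Z_K,\gamma,T)$ is a closure of $(X,\alpha)$ with auxiliary surface the annulus $S^1\times J$. It is adapted to $S$, with $a=\{1\}\times J$ and $\overline S=S\cup(\{1\}\times P)$.

Let $R_k$ be the double curve sum of $T$ with $k$ copies of $\overline S$. By Proposition \ref{prop:sum}, $(Z_K,\gamma,R_k)$ is a closure of $(M',\alpha')$ of auxiliary genus at least $(k-1)g$. For large $k$, Theorem \ref{thm:nonvanishing} shows that $\mu_2(R_k)$ has the eigenvalue
\[
-\sqrt3\,\chi(R_k)=2\sqrt3\,kg\neq0
\]
on $I_*(Z_K,\gamma)$. Fix an origin for the $\Z/12$-grading, and let $U$ be the automorphism which multiplies degree $j$ by $e^{2\pi ij/12}$. As $\mu_2(R_k)$ has degree $2$, we have $U\mu_2(R_k)U^{-1}=e^{2\pi i/6}\mu_2(R_k)$. The spectrum of $\mu_2(R_k)$ is therefore invariant under the sixth roots of unity, and so has at least six elements.
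\end{proof}

\begin{prop}\label{prop:upper}
Suppose that every homomorphism $\pi_1(X)\to SU(3)$ taking $\mu$ to $\diag(1,\zeta,\zeta^2)$ has abelian image. Then $\dim I_*(Z_K,\gamma)\leq3$.
\end{prop}

\begin{proof}
Write $T^3=(S^1\times D^2)\cup(S^1\times P)$. The identity of $S^1\times P$ extends to a map $f:Z_K\to T^3$ which sends $X$ to $S^1\times D^2$, inducing the abelianization of $\pi_1(X)$.

Let $\rho$ be a critical point for $(Z_K,\gamma)$. Since $\gamma$ punctures $T$ once, the holonomies $A$ and $B$ of $\rho$ along the factors $S^1$ and $c$ of $T$ have commutator $\zeta^{\pm1}$, the sign being fixed by orientations. So the spectrum of $A$ is invariant under multiplication by $\zeta$. As $\det A=1$, the matrix $A$ is conjugate to $\diag(1,\zeta,\zeta^2)$. The same then holds for $\rho(\mu)$, and by hypothesis $\rho$ is abelian on $\pi_1(X)$. By van Kampen's theorem, $\rho=f^*\rho_0$ for a critical point $\rho_0$ of $(T^3,\gamma)$.

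Such a $\rho_0$ is given by $A$, $B$ and a holonomy $C$ along $c'$ which commutes with both. After conjugation, $A=\diag(1,\zeta,\zeta^2)$ and $B$ is the cyclic permutation matrix determined by the commutator. Then $C$ is one of the three central elements. Hence there are at most three critical points.

It remains to check non-degeneracy. The local system $\ad\rho_0\otimes\C$ is the sum of the eight lines spanned by the matrices $A^iB^j$, for non-zero $(i,j)\in(\Z/3)^2$. Each line is a non-trivial character of $\pi_1(T^3)$, so $H^*(T^3;\ad\rho_0)=0$. Over $S^1\times D^2$, each line has holonomy $\omega\in\{1,\zeta,\zeta^2\}$. We claim that
\[
f^*:H^*(S^1\times D^2;\C_\omega)\to H^*(X;\C_\omega)
\]
is an isomorphism. For $\omega=1$ this holds because $X$ is a homology circle. For $\omega\neq1$ the left side vanishes, and the right side vanishes unless $\omega$ is a root of the Alexander polynomial $\Delta_K$. If it were a root, then $t^2+t+1$ would divide $\Delta_K(t)$, and $3$ would divide $\Delta_K(1)=\pm1$. This proves the claim. The Mayer--Vietoris sequence and the five lemma now give $H^1(Z_K;\ad\rho)\cong H^1(T^3;\ad\rho_0)=0$, and the bound follows from (I1).
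\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is irreducible, then by Proposition \ref{prop:lower} the hypothesis of Proposition \ref{prop:upper} must fail, and this is the assertion of the theorem.

In general, the prime decomposition gives $X=X'\#Y''$, with $X'$ irreducible and $Y''$ closed. Then $X'$ is the exterior of a knot $K'$ in a closed manifold $Y'$ with $Y=Y'\#Y''$. The manifold $Y'$ is an integer homology sphere, and $K'$ is non-trivial, since a disc bounded by $K'$ would give one bounded by $K$. There is a surjection $\pi_1(X)\to\pi_1(X')$ preserving meridians. Composing it with the representation found for $K'$ gives the required $\phi$.
\end{proof}

\end{document}
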